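\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{prop}[Theor]{Proposition}
\newtheorem{lem}[Theor]{Lemma}
\newtheorem{cor}[Theor]{Corollary}
\newtheorem{defn}[Theor]{Definition}
\newtheorem{construction}[Theor]{Construction}
\newtheorem{rem}[Theor]{Remark}
\newtheorem{question}[Theor]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\dDAlg}{\delta\text{-}\mathrm{DAlg}}
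\newcommand{\dCart}{\delta\text{-}\mathrm{CartDAlg}}
\newcommand{\dCarthat}{\delta\text{-}\widehat{\mathrm{Cart}}\mathrm{DAlg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Barr}{\mathrm{Bar}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{\textbf{Derived Witt vectors and $\delta$-Cartier rings: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Magidson's theorem that $p$-typical Witt vectors identify derived rings, connective or not, with $V$-complete derived $\delta$-Cartier rings, and are cofree among derived rings with a lift of Frobenius. The Witt vectors functor is defined as a right adjoint and is never constructed by hand. The equivalence comes from a triangular change of variables in the free $\delta$-ring. Cofreeness comes from the formula $\W_2(B)\simeq B\times_{B/V}B$ and a fixed point argument. The agreement of the two usual definitions of derived $\delta$-rings, an input to the original proof, becomes a corollary.
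\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Motivating $\delta$-Cartier rings.}

Fix a prime $p$. The ring $\W(R)$ of \textbf{$p$-typical Witt vectors} of a commutative ring $R$ comes with two operators, the Frobenius $F$ and the Verschiebung $V$. The first has the form $F(x)=x^p+p\delta(x)$ for an operation $\delta$ which makes $\W(R)$ a $\delta$-ring. A.~Joyal \cite{J85} found that this structure characterizes Witt vectors.

\begin{Theor}\label{Joyal}
The projection $\W(R)\to R$ exhibits $\W(R)$ as the cofree $\delta$-ring on $R$.
\end{Theor}

The second operator does not appear in this statement. K.~Magidson \cite{Mag24} and, independently, V.~Drinfeld incorporated it as follows.

\begin{defn}\label{discrete_def}
A \textbf{$\delta$-Cartier ring} is a $\delta$-ring $B$, with lift of Frobenius $F$, together with an additive map $V:B\to B$ such that
$$
FV(x)=px,\qquad V(F(x)y)=xV(y),\qquad \delta(Vx)=x-p^{p-2}V(x^p).
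$$
\end{defn}

Magidson proved that the $V$-complete $\delta$-Cartier rings are exactly the rings of Witt vectors, and that this remains true for derived rings. For ordinary rings one can argue with elements. A derived ring, however, may have homotopy groups in negative degrees, in which case it is not even a colimit of polynomial rings. The existing arguments in this generality are long, which leads us to ask the following.

\begin{question}
Can the theorem be read off, for all derived rings, from identities in free $\delta$-Cartier rings?
\end{question}

We show that two elementary identities suffice.

\subsection{Formulation of the main results.}

Let $\DAlg$ be the $\infty$-category of \textbf{derived rings}, with no connectivity assumption. Let $\dDAlg$ be the $\infty$-category of \textbf{derived $\delta$-rings}, that is, derived rings with an endomorphism and a homotopy between its reduction modulo $p$ and the Frobenius. Let $\dCart$ be the $\infty$-category of \textbf{derived $\delta$-Cartier rings}, that is, algebras over the derived version $\T$ of the free $\delta$-Cartier ring monad. We write $\dCarthat$ for its full subcategory of $V$-complete objects. These are the definitions of \cite{Mag24}, and we recall them in \S\ref{definitions}. Our purpose is to prove the main theorem of that paper.

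\begin{Theor}\label{main_theorem}
Let $p$ be any prime.
\begin{enumerate}
\item The functor $(-)/V:\dCart\to\DAlg$ has a right adjoint $\W$.
\item The composite of $\W$ with the forgetful functor $\dCart\to\dDAlg$ is right adjoint to the forgetful functor $\dDAlg\to\DAlg$.
\item The functor $\W$ takes $V$-complete values, and the adjunction restricts to an equivalence
$$\dCarthat\simeq\DAlg.$$
\end{enumerate}
\end{Theor}

Part (1) is formal. It describes the module underlying $\W(R)$ by the formula
$$
\Map(M,\W(R))\simeq\Map(\Z\{M\},R),\qquad\text{where }\Z\{M\}:=\T(M)/V.
$$
The Verschiebung of $\W(R)$ is thus induced by an endomorphism $v$ of $\Z\{M\}$. The substance of part (3) is the equivalence $\W(R)/V\simeq R$, and this translates into our first identity:
\begin{equation}\label{first_identity}
v:\Z\{M\}\otimes_{\LSym(M)}\Z\xrightarrow{\ \sim\ }\Z\{M\}.
\end{equation}
When $M$ is free, it holds because $v$ sends $\delta^{n+1}(x)$ to $\delta^n(x)$ up to lower terms. A grading carries it over to all $M$. The second identity holds for every derived $\delta$-Cartier ring $B$:
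\begin{equation}\label{second_identity}
B\times_{B/V}B\xrightarrow{\ \sim\ }\W_2(B).
\end{equation}
It turns the $\delta$-structure of $B$ into the diagonal. As a result, the $\delta$-maps $A\to B$ lifting a given map $A\to B/V$ are the fixed points of a $V$-adic contraction, and part (2) follows.

Let us compare this with earlier work. In \cite{Mag24}, the functor $\W$ is first built by Kan extension from ordinary rings, and shown to be cofree by inductively splitting a tower of pullbacks. Derived Cartier rings are then developed using derived ideals, with another tower serving to adjoin $V$ freely. The proof also needs to know that derived $\delta$-rings are the algebras over the derived free $\delta$-ring monad, which it obtains from simplicial-cosimplicial resolutions. This comparison goes back to A.~Holeman \cite[Theorem 2.4.4]{H23}. A recent proof of it by B.~Antieau, E.~H\"ubner, D.~Kubrak and J.~Nuiten \cite[Theorem 7.20]{AHKN26} goes through derived plethories, free monads on pointed endofunctors and coconnective faithful flatness. For ordinary $\delta$-Cartier rings, see the account of B.~Bhatt, A.~Mathew and V.~Vologodsky \cite[\S5]{BMV26}.

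Our proof of Theorem \ref{main_theorem} uses none of these results, nor Theorem \ref{Joyal}. Besides general category theory, it relies only on the facts needed to set up derived rings: the extension theorem for polynomial functors (Theorem \ref{cited}), and the description of coproducts as tensor products. As an application we recover the comparison just mentioned (Corollary \ref{comparison}).

\section*{Notation and terminology.}

We work with $\infty$-categories as in \cite{HTT} and \cite{HA}. Limits, colimits and tensor products are derived, and degrees are homological. We write $\Mod$ for the derived $\infty$-category of $\Z$, and $\Lat\subset\Mod$ for the category of \textbf{lattices}, meaning finitely generated free abelian groups. The sifted completion is denoted $\mathcal P_\Sigma$, so that $\Mod_{\geq0}=\mathcal P_\Sigma(\Lat)$. We let $\End_\Sigma$ be the $\infty$-category of sifted colimit preserving endofunctors of $\Mod$. A functor on $\Lat$ has \textbf{degree $\leq d$} if its $(d+1)$-st cross effect vanishes. Forgetful functors are usually left out of the notation.

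\section*{Acknowledgement of sources.}

The theorem and the definitions are Magidson's. So are the idea of obtaining $\W$ from an adjunction and the final step of testing the unit modulo $V$. The identity \eqref{second_identity} is a base change of the pullback description $B\simeq B/V\times_{B/p}B$ in \cite[\S3.2]{Mag24}. For $M=\Z$, the identity \eqref{first_identity} expresses the classical exact sequence $0\to\W\xrightarrow{V}\W\to\mathbb G_a\to0$. Computing a right adjoint by mapping out of the free $\delta$-ring is Joyal's idea, and is used for animated rings in \cite[Proposition A.23]{BL22}. The grading we use is classical, and the associated filtration appears in \cite[\S2.3]{H23}. The fixed point argument is modelled on Banach's. It is related to the construction of cofree coalgebras by towers \cite{K80}, whose adjoint form is applied to $\W_2$ in \cite{AHKN26}. We claim no novelty for the statements about ordinary rings, or for \S\ref{derived_functors}.

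\section{Preliminaries.}

\subsection{Recollection on free objects.}

All rings in this subsection are ordinary and $p$-torsion free. A $\delta$-structure is then just a lift of Frobenius. The first two identities of Definition \ref{discrete_def} give
\begin{equation}\label{products}
V^m(a)V^n(b)=p^mV^n(F^{n-m}(a)b)\ \text{ for } m\leq n,\qquad (Vx)^p=p^{p-1}V(x^p),
\end{equation}
and the third one follows on dividing $FV(x)=px$ by $p$.

\begin{construction}\label{free_delta}
Let $M$ be a lattice with a basis. The \textbf{free $\delta$-ring} $\Z\{M\}$ is the polynomial ring on variables $x_n=\delta^n(x)$, for $x$ in the basis and $n\geq0$, with the lift of Frobenius $\varphi(x_n)=x_n^p+px_{n+1}$. By induction on $n$,
\begin{equation}\label{triangular}
\varphi^n(x)=p^nx_n+f_n(x_0,\dots,x_{n-1})
\end{equation}
for some integer polynomials $f_n$. We give $x_n$ the \textbf{weight} $p^n$, and write $\Z\{M\}_d$ for the part of weight $d$.
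\end{construction}

\begin{lem}\label{grading}
The grading is functorial in $M$, and the functor $M\mapsto\Z\{M\}_d$ has degree $\leq d$.
\end{lem}

\begin{proof}
By \eqref{triangular}, the linear maps $\varphi^n:M\to\Z\{M\}$ induce a natural isomorphism
\begin{equation}\label{rational}
\Sym_\Q\Bigl(\bigoplus_{n\geq0}M\otimes\Q\Bigr)\simeq\Z\{M\}\otimes\Q.
\end{equation}
Since $\varphi$ multiplies weights by $p$, the $n$-th summand lands in weight $p^n$. So the grading is functorial, and $\Z\{M\}_d$ is a subfunctor of a sum of tensor products of symmetric powers of total degree $\leq d$.
\end{proof}

\begin{construction}\label{free_Cartier}
Let $(A,\varphi)$ be a $\delta$-ring. On the product ring $A^{\mathbb N}$, the operators
$$
F(a_0,a_1,\dots)=(a_1,a_2,\dots),\qquad V(a_0,a_1,\dots)=(0,pa_0,pa_1,\dots)
$$
satisfy the first two identities of Definition \ref{discrete_def}. Embed $A$ in $A^{\mathbb N}$ by $a\mapsto(a,\varphi a,\varphi^2a,\dots)$, and put $A[V]:=\sum_{n\geq0}V^nA$. The sum is direct, since $V^na$ begins with $n$ zeros followed by $p^na$. By \eqref{products}, $A[V]$ is a subring, and $F(Vx)\equiv0\equiv(Vx)^p$ modulo $pA[V]$ for $x\in A[V]$. So $F$ lifts Frobenius, and $A[V]$ is a $\delta$-Cartier ring.

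A $\delta$-map from $A$ to a $\delta$-Cartier ring has a unique additive extension to $A[V]$ commuting with $V$. This extension is multiplicative by \eqref{products}, and commutes with $F$ because $FV=p$. Hence
$$\T(M):=\Z\{M\}[V]$$
is the \textbf{free $\delta$-Cartier ring} on the lattice $M$. The quotient rings $\T(M)/V^n\simeq\bigoplus_{i<n}V^i\Z\{M\}$ are torsion free, and $\T(M)/V=\Z\{M\}$.
\end{construction}

\subsection{Non-abelian derived functors.}\label{derived_functors}

Let $\Perf_{\leq0}\subset\Mod$ consist of the bounded complexes of lattices placed in degrees $\leq0$. Such a complex $K$ is the totalization of its Dold--Kan cosimplicial lattice $K^\bullet$. The following facts are due to Brantner--Mathew over a field \cite[Proposition 3.14, Theorem 3.35]{BM19}. For the form stated here, see \cite[\S2.2]{BCN21} and \cite[Propositions 4.2.14, 4.2.15]{R20}.

\begin{Theor}\label{cited}
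\leavevmode
\begin{enumerate}
\item Every $G\in\End_\Sigma$ is left Kan extended from $\Perf_{\leq0}$.
\item The right Kan extension to $\Perf_{\leq0}$ of a functor $g:\Lat\to\Mod$ is given by $K\mapsto\Tot g(K^\bullet)$.
\item A functor $\Lat\to\Mod$ of degree $\leq d$ is the restriction of a unique $d$-excisive $G\in\End_\Sigma$. Moreover, $G(K)\simeq\Tot G(K^\bullet)$ for all $K\in\Perf_{\leq0}$.
\end{enumerate}
\end{Theor}

\begin{defn}
We call $H\in\End_\Sigma$ \textbf{tame} if it takes discrete values on lattices and $H(K)\to\Tot H(K^\bullet)$ is an equivalence for all $K\in\Perf_{\leq0}$. A functor from $\Lat$ to abelian groups is \textbf{extendable} if it is the restriction of a tame functor.
\end{defn}

By Theorem \ref{cited}(1) and (2), a tame functor $H$ is the right-left Kan extension of $H|_{\Lat}$, and
\begin{equation}\label{restriction}
\Map(G,H)\simeq\Map(G|_{\Lat},H|_{\Lat})\qquad\text{for every }G\in\End_\Sigma.
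\end{equation}
In particular, restriction identifies tame functors with the ordinary category of extendable functors.

\begin{rem}\label{closure}
A finite limit or finite colimit of tame functors is tame as soon as it is discrete on lattices. The totalization of a cosimplicial abelian group is its associated cochain complex, so direct sums of tame functors are tame. By the Eilenberg--Zilber theorem, so are tensor products of tame functors which are torsion free on lattices. If $H$ is tame, then so is $M\mapsto H(M\oplus M)$. Finally, Theorem \ref{cited}(3) shows that any direct sum of functors of finite degree from $\Lat$ to abelian groups is extendable.
\end{rem}

For a monad $P$ with tame underlying functor, let $\Poly_P\subset\Alg_P$ be the full subcategory of free algebras on lattices. Given two such monads, we call a functor $G:\Alg_P\to\Alg_{P'}$ \textbf{tame} if it preserves sifted colimits and the module underlying $G(P(M))$ is a tame functor of $M$. The identity monad is allowed. The next statement is a form of Holeman's non-linear extension \cite[\S2.2]{H23}, and we include the proof.

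\begin{prop}\label{extension}
\leavevmode
\begin{enumerate}
\item A sifted colimit preserving monad on $\Mod_{\geq0}$ whose restriction to $\Lat$ is extendable extends uniquely to a tame monad on $\Mod$.
\item Let $P,P'$ be tame monads. Restriction identifies the tame functors $\Alg_P\to\Alg_{P'}$ with the ordinary category of those functors $g$ from $\Poly_P$ to discrete $P'$-algebras for which $M\mapsto g(P(M))$ is extendable.
\end{enumerate}
\end{prop}

\begin{proof}
Tame endofunctors preserve $\Mod_{\geq0}$. Restriction to $\Mod_{\geq0}$ is monoidal on the endofunctors with this property. By \eqref{restriction}, it induces an equivalence on $\Map(H_1\circ\dots\circ H_k,H)$ whenever $k\geq0$ and $H_1,\dots,H_k,H$ are tame. That is, it is fully faithful on the full suboperad spanned by the tame functors. So it identifies tame monads, and tame bimodules between them, with their counterparts on $\Mod_{\geq0}$ which are extendable on $\Lat$. This proves (1).

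For (2), the assignment $G\mapsto G\circ P$ identifies sifted colimit preserving functors $\Alg_P\to\Alg_{P'}$ with $(P',P)$-bimodules in $\End_\Sigma$. This is the monadicity theorem \cite[Theorem 4.7.3.5]{HA} applied to precomposition with the free functor. Indeed, that operation preserves sifted colimits, is conservative by the bar resolution, and has precomposition with the forgetful functor as left adjoint. The same holds over $\Mod_{\geq0}$, where the $\infty$-category of $P$-algebras is $\mathcal P_\Sigma(\Poly_P)$. Combining this with the first paragraph gives (2).
\end{proof}

Thus commutative diagrams of tame functors may be constructed, and equivalences between them checked, on free algebras on lattices.

\subsection{Derived $\delta$-rings and derived $\delta$-Cartier rings.}\label{definitions}

\textbf{Derived rings} are the algebras over the tame monad $\LSym$ extending $\Sym$. The coproduct of two derived rings is their tensor product \cite[Proposition 4.2.27]{R20}.

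\begin{construction}
The functor $R\mapsto R/p:=R\otimes\mathbb F_p$ on $\DAlg$ is tame. The $p$-th power map of polynomial rings therefore extends uniquely to the \textbf{derived Frobenius} $\overline\varphi:R\to R/p$. Put
$$
\W_2(R):=R\times_{\overline\varphi,\,R/p,\,\mathrm{can}}R,
$$
and let $w_0:\W_2(R)\to R$ be the first projection. The fiber of $w_0$ is $R$, so $\W_2\circ G$ is tame for every tame functor $G$ with values in $\DAlg$. If $R$ is an ordinary $p$-torsion free ring, then $\overline\varphi$ is the $p$-th power map by naturality, and
$$\W_2(R)=\{(a,b)\in R\times R: b\equiv a^p \bmod p\}.$$
\end{construction}

\begin{defn}\label{delta_def}
A \textbf{derived $\delta$-ring} is a derived ring $A$ with an endomorphism $\varphi$ and a homotopy $\mathrm{can}\circ\varphi\simeq\overline\varphi$. Equivalently, it is a derived ring with a section $s_A:A\to\W_2(A)$ of $w_0$. The space $\Map_\delta(A,B)$ of morphisms in $\dDAlg$ is the equalizer, in spaces over $\Map(A,B)$, of the two sections
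$$
f\mapsto\W_2(f)\circ s_A\qquad\text{and}\qquad f\mapsto s_B\circ f
$$
of the projection $\Map(A,\W_2(B))\to\Map(A,B)$.
\end{defn}

\begin{defn}
The sifted completion of the category of $\delta$-Cartier rings $\T(M)$, for $M\in\Lat$, is monadic over $\Mod_{\geq0}$. On lattices the monad is $\bigoplus_{n,d}V^n\Z\{M\}_d$, which is extendable by Lemma \ref{grading}. We write $\T$ for its tame extension, which is the right-left extended monad $\LSym^\delta[V]$ of \cite{Mag24}. The presentable $\infty$-category of \textbf{derived $\delta$-Cartier rings} is $\dCart:=\Alg_\T$.
\end{defn}

\begin{construction}\label{structure}
Proposition \ref{extension}(2) extends the following structure from the rings $\T(M)$ to all $B\in\dCart$, naturally in $B$:
\begin{itemize}
\item an endomorphism $V$ of the underlying module;
\item a tower of derived rings $B=B_\infty\to\dots\to B_2\to B_1$, whose underlying modules are the cofibers $B_n=B/V^n$;
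\item a section $s_B=(\mathrm{id},F):B\to\W_2(B)$ of $w_0$.
\end{itemize}
The functor $(-)/V$ is $B\mapsto B_1$, and the forgetful functor to $\dDAlg$ is $B\mapsto(B,s_B)$. We say that $B$ is \textbf{$V$-complete} if $B\simeq\lim_{n<\infty}B_n$. Equivalently, the module $\lim_VB:=\lim(\cdots\xrightarrow{V}B\xrightarrow{V}B)$ vanishes.
\end{construction}

\begin{rem}
No choice is involved here. Any functorial derived ring structure on $B$ or on the cofiber of $V$ defines a tame functor, so it agrees with ours once it does so on the rings $\T(M)$. The same goes for the section $s_B$. In particular, our functors are those of \cite{Mag24}.
\end{rem}

\section{Witt vectors as a right adjoint.}

\subsection{The adjunction.}

For an arbitrary $M\in\Mod$, put $\Z\{M\}:=\T(M)/V$. This is the tame functor $\Mod\to\DAlg$ extending Construction \ref{free_delta}. Its underlying module is the direct sum of the tame extensions of the functors $\Z\{M\}_d$.

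\begin{prop}\label{adjunction}
The functor $(-)/V:\dCart\to\DAlg$ has a right adjoint $\W$.
\end{prop}

\begin{proof}
The functor preserves sifted colimits, so by the adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT} it is enough to show that it preserves finite coproducts. It sends the initial object $\T(0)$ to $\Z$. Every algebra is a geometric realization of free ones, so it remains to show that
$$\Z\{M\}\otimes\Z\{N\}\to\Z\{M\oplus N\}$$
is an equivalence for all $M,N\in\Mod$. The pair $(M,N)$ is a retract of $(M\oplus N,M\oplus N)$, so we may take $M=N$. Then both sides are tame functors of $M$, and the map is an isomorphism on lattices.
\end{proof}

This is Theorem \ref{main_theorem}(1). Composing adjunctions, we obtain
\begin{equation}\label{corepresent}
\Map_{\Mod}(M,\W(R))\simeq\Map_{\DAlg}(\Z\{M\},R).
\end{equation}

\subsection{The equivalence.}

\begin{construction}
For $M\in\Mod$, the linear map $M\to\T(M)\xrightarrow{V}\T(M)$ extends to an endomorphism of the free algebra $\T(M)$. Let $v:\Z\{M\}\to\Z\{M\}$ be its reduction modulo $V$. Under \eqref{corepresent}, composition with $V:\W(R)\to\W(R)$ corresponds to precomposition with $v$.
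\end{construction}

\begin{lem}\label{v_lemma}
Let $M$ be a lattice.
\begin{enumerate}
\item The map $v$ sends $\Z\{M\}_{pd}$ to $\Z\{M\}_d$, and kills all weights not divisible by $p$.
\item The map $v$ induces an isomorphism $\Z\{M\}\otimes_{\Sym(M)}\Z\simeq\Z\{M\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\in M$, the endomorphism of $\T(M)$ sends $F^nm$ to $F^nVm$. Hence
$$
v(m)=0,\qquad v(\varphi^{n+1}m)=p\,\varphi^nm.
$$
In view of \eqref{rational}, this proves (1). Let $x$ be a basis element. We claim that $v(x_{n+1})-x_n$ lies in $\Z[x_0,\dots,x_{n-1}]$ for all $n\geq0$. By \eqref{triangular},
$$
p^{n+1}\bigl(v(x_{n+1})-x_n\bigr)=p\,f_n(x_0,\dots,x_{n-1})-f_{n+1}(vx_0,\dots,vx_n).
$$
The right side lies in $\Z[x_0,\dots,x_{n-1}]$ by induction on $n$, and the claim follows. Now $\Z\{M\}$ is a polynomial algebra over $\Sym(M)$ on the variables $x_n$ with $n\geq1$. So the tensor product in (2) is the polynomial ring on these variables, and on it $v$ is a triangular change of variables.
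\end{proof}

\begin{prop}\label{counit}
For every derived ring $R$, the counit $\W(R)/V\to R$ is an equivalence, and $\W(R)$ is $V$-complete.
\end{prop}

\begin{proof}
The counit gives the left square of modules below, and it is an equivalence exactly when that square is cartesian.
$$
\xymatrix{\W(R)\ar[r]^-{V}\ar[d]&\W(R)\ar[d]\\ 0\ar[r]&R}
\qquad\qquad\qquad
\xymatrix{\LSym(M)\ar[r]\ar[d]&\Z\{M\}\ar[d]^-{v}\\ \Z\ar[r]&\Z\{M\}}
$$
As functors of $R$, all four corners are right adjoints. Passing to left adjoints, we get the square of derived rings on the right. Its left vertical map is the augmentation, and its top map is induced by $M\to\T(M)\to\T(M)/V$. It suffices to show that this square is a pushout for every $M\in\Mod$.

The pushout is the geometric realization of the bar construction
$$\Barr_k(M)=\Z\{M\}\otimes\LSym(M)^{\otimes k},$$
which is augmented over $\Barr_{-1}(M)=\Z\{M\}$ by means of $v$. This is an augmented simplicial object in tame functors. On lattices it is graded, by Lemma \ref{v_lemma}(1), provided we multiply the weights in $\Barr_{-1}$ by $p$. Its part of weight $d$ consists of functors of degree $\leq d$. By \eqref{restriction} and Remark \ref{closure}, the augmented simplicial object is therefore the direct sum of the tame extensions $\Barr_{\bullet,d}$ of these parts, and their terms are $d$-excisive.

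Since $\Mod$ is stable, the $d$-excisive functors in $\End_\Sigma$ are closed under colimits. So the cofiber of $|\Barr_{\bullet,d}|\to\Barr_{-1,d}$ is $d$-excisive. It vanishes on lattices by Lemma \ref{v_lemma}(2), hence it is zero by Theorem \ref{cited}(3). Summing over $d$ proves the first assertion.

For the second, \eqref{corepresent} gives
$$\Map(M,{\textstyle\lim_V}\W(R))\simeq\Map(\colim_v\Z\{M\},R).$$
By \eqref{restriction}, Lemma \ref{v_lemma}(1) holds for every $M\in\Mod$. So $v$ is the identity on $\Z\{M\}_0=\Z$, and is locally nilpotent on the homotopy groups of $\bigoplus_{d>0}\Z\{M\}_d$. The colimit is therefore the initial derived ring $\Z$. As $M$ is arbitrary, $\lim_V\W(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}(3)]
By Proposition \ref{counit}, it remains to show that the unit $\eta:B\to\W(B/V)$ is an equivalence when $B$ is $V$-complete. Since the counit is an equivalence, the triangle identity shows that $\eta$ is an equivalence modulo $V$. So $V$ acts invertibly on the cofiber $C$ of $\eta$, and $C\simeq\lim_VC$. This limit vanishes because the source and target of $\eta$ are $V$-complete.
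\end{proof}

\subsection{Cofreeness.}

In this subsection $n$ ranges over $\{1,2,\dots,\infty\}$, with the convention $\infty+1=\infty$.

\begin{lem}\label{W2_lemma}
For $B\in\dCart$ there are equivalences of derived rings over $B_n$
$$
\theta_n:B_n\times_{B_1}B_{n+1}\xrightarrow{\ \sim\ }\W_2(B_n),
$$
natural in $B$ and in $n$, such that $\theta_\infty$ carries the diagonal $B\to B\times_{B_1}B$ to $s_B$.
\end{lem}

\begin{proof}
Both sides are tame functors of $B$. By Proposition \ref{extension}(2), we may assume that $B=\T(M)$ for a lattice $M$. Then $F$ induces a ring map $B_{n+1}\to B_n$, and we put
$$\theta_n(a,x):=(a,Fx).$$
Fix $a\in B_n$ and a lift $\tilde a\in B_{n+1}$. The elements of $B_{n+1}$ with the same image as $a$ in $B_1$ are uniquely of the form $x=\tilde a+Vy$ with $y\in B_n$. We have $Fx=F\tilde a+py$. As $B_n$ is $p$-torsion free, this runs exactly once through the coset $F\tilde a+pB_n=a^p+pB_n$. So $\theta_n$ is a ring isomorphism onto $\W_2(B_n)$. The compatibilities are clear from the formula.
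\end{proof}

For a self-map $\Psi$ of a space, let $\Fix(\Psi)$ be the equalizer of $\Psi$ and the identity. Maps $\alpha:Y\to Y'$ and $\beta:Y'\to Y$ satisfy
\begin{equation}\label{rotate}
\Fix(\beta\alpha)\simeq\Fix(\alpha\beta),
\end{equation}
because both sides are the space of pairs $(y,y')$ with paths $\alpha y\simeq y'$ and $\beta y'\simeq y$.

\begin{prop}\label{cofree}
Let $B$ be a $V$-complete derived $\delta$-Cartier ring. For every derived $\delta$-ring $A$, the map $\Map_\delta(A,B)\to\Map(A,B/V)$ is an equivalence.
\end{prop}

\begin{proof}
Put $X_n:=\Map(A,B_n)$. By Lemma \ref{W2_lemma}, the assignment $f\mapsto\W_2(f)\circ s_A$ is a section of the projection
$$\Map(A,\W_2(B_n))\simeq X_n\times_{X_1}X_{n+1}\to X_n.$$
It therefore amounts to a map $\Phi_n:X_n\to X_{n+1}$ over $X_1$, natural in $n$. For $n=\infty$, the other section $f\mapsto s_B\circ f$ is the diagonal, which corresponds to the identity of $X_\infty$. By Definition \ref{delta_def}, $\Map_\delta(A,B)$ is thus the equalizer of $\Phi_\infty$ and the identity in spaces over $X_1$.

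Fix a point of $X_1$, and let $Y_n$ be the fiber of $X_n$ over it. Let $\pi_n:Y_{n+1}\to Y_n$ be the projection, and put $\Psi_n:=\pi_n\Phi_n:Y_n\to Y_n$. We must show that $\Fix(\Psi_\infty)$ is contractible. The maps $\Psi_n$ are natural in $n$, and $Y_\infty\simeq\lim_{n<\infty}Y_n$ by $V$-completeness. Hence
$$\Fix(\Psi_\infty)\simeq\lim_{n<\infty}\Fix(\Psi_n).$$
Naturality of $\Phi$ gives $\Psi_{n+1}\simeq\Phi_n\pi_n$, so $\Fix(\Psi_{n+1})\simeq\Fix(\Psi_n)$ by \eqref{rotate}. Since $Y_1$ is a point, $\Fix(\Psi_n)$ is contractible for every finite $n$, and so is the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}(2)]
By Proposition \ref{counit}, $\W(R)$ is $V$-complete and $\W(R)/V\simeq R$. Proposition \ref{cofree} then gives $\Map_\delta(A,\W(R))\simeq\Map(A,R)$, naturally in $A$ and $R$.
\end{proof}

\subsection{Application: comparison with other definitions.}

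The proof of Theorem \ref{main_theorem} is complete. We finish by checking that $\W$ is the expected functor, and by deducing the comparison theorem of \cite{H23} and \cite{AHKN26}.

\begin{cor}
For an ordinary ring $R$, the object $\W(R)$ is the classical ring of Witt vectors with its usual $\delta$-structure and Verschiebung. For any derived ring $R$ we have $\W(R)\simeq\lim_n\W(R)/V^n$, where $R\mapsto\W(R)/V^n$ is the right-left extension of the classical Witt vectors of length $n$.
\end{cor}

\begin{proof}
By Proposition \ref{counit}, $\W(R)/V^n$ is a natural iterated extension of $n$ copies of $R$. It is therefore a tame functor of $R$. If $R$ is discrete, these quotients form a tower of surjections of ordinary rings, so $\W(R)$ is discrete. Discrete derived $\delta$-rings are ordinary $\delta$-rings \cite[Remark 2.5]{BS22}. Theorems \ref{main_theorem}(2) and \ref{Joyal} then identify $\W(R)$ with the classical $\delta$-ring. When $R$ is $p$-torsion free, the ghost components of $Vx$ are determined by $FV=p$ and the vanishing of $Vx$ in $R$. So $V$ is the usual Verschiebung for such $R$, and hence for all ordinary rings by naturality. The second assertion now follows from Propositions \ref{extension}(2) and \ref{counit}.
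\end{proof}

\begin{cor}\label{comparison}
The $\infty$-category $\dDAlg$ is equivalent to that of algebras over the tame extension of the free $\delta$-ring monad.
\end{cor}

\begin{proof}
The functor $\W_2$ preserves limits and sifted colimits. So $\dDAlg$ is presentable, and its conservative forgetful functor to $\Mod$ preserves limits and sifted colimits. That functor is therefore monadic. If $L$ is its left adjoint, Theorem \ref{main_theorem}(2) and \eqref{corepresent} give
$$
\Map(L(M),R)\simeq\Map_\delta(L(M),\W(R))\simeq\Map(M,\W(R))\simeq\Map(\Z\{M\},R).
$$
Thus $L(M)\simeq\Z\{M\}$ as derived rings, and the monad is tame. For a lattice $M$, it follows that $L(M)$ is an ordinary $p$-torsion free $\delta$-ring, necessarily the free one on $M$. We conclude by Proposition \ref{extension}(1).
\end{proof}

\end{document}
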